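\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{tab}[theorem]{Table}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\claim}[1]{\medskip\noindent\textit{Claim #1:}}

\title{A short proof of the classification of minimal families\\ on weak Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubbes proved that a family of rational curves of least degree covering a weak
Del Pezzo surface is of one of six types. We give a short proof of this theorem.
The degree bound, the absence of base points and the contact with the branching
curve all come from a single ramification formula.

As an application we count the families of each type. For the families defined by
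bitangent planes the count reduces to the Hurwitz formula, and it corrects 18 rows
of Lubbes's table.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a nonsingular complex projective surface with a nef and big class $D$.
A \emph{family} is an irreducible divisor $F\subset I\times X$ that dominates both
factors, where $I$ is a nonsingular curve. We also write $F$ for the class of a
member, and we identify families with the same general members. We call $F$
\emph{rational} if its general member is an integral rational curve, and
\emph{minimal} if moreover $DF$ is least among rational families. It is a
\emph{fibration family} if its general members are the fibres of a rational map
to a curve.

Lubbes and Schicho \cite{LS} reduced the study of minimal families to
geometrically ruled surfaces, where the ruling is the only one, and to the
following problem.

\medskip\noindent\textbf{Problem 1.}
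\textit{Describe all minimal families on a weak Del Pezzo surface.}
\medskip

The solution is the main theorem of \cite{L1}, namely Theorem~10 there. We reprove
it in full as Theorem~\ref{thm:type}.

The closest later treatments are \cite[Lemmas 3--9]{L3}, which uses computed lists
of divisor classes, and \cite[Lemma 3.4]{BLRT}, which determines the possible
classes in any characteristic but does not state the contact with the branching
curve. Like \cite{L1}, both bound $F^2$ by the Hodge index theorem, and so do we.
The ramification formula for $-KF\geq2$ comes from \cite{LS}, see also
\cite[Lemma 3]{L3}. The transversality that we draw from it is a familiar property
of free curves, see \cite[II.3]{Ko}.

The simplification consists in using the \emph{equality case} of that formula.
The family is then \'etale over $X$ along its general member. This decides which
families are fibrations, and it identifies the tangent lines in degree two and the
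bitangent planes in degree one by one local computation. One case is left, and
there a negative component of $K+F$ is the curve to contract. We need no lists of
classes, root systems, vanishing theorems, delta invariants or resolution of base
points. The proof occupies Sections~\ref{sec:types}--\ref{sec:class} and uses only
the textbook facts of Section~\ref{sec:pairs}.

\medskip\noindent\textbf{Problem 2.}
\textit{Count the minimal families of each type.}
\medskip

The answer in \cite[Theorem 11]{L1} is a table. Its columns for the types T2, T3
and T4 are evaluations of three counting rules. We prove these rules in
Theorem~\ref{thm:count}, but do not repeat their row-by-row evaluation. The columns
for type T5 rest on the separate paper \cite{L2}. We obtain them directly in
Theorem~\ref{thm:T5}, and find that 18 rows need correction
(Table~\ref{tab:T5}). Problem~1 does not depend on this part.

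\section{Del Pezzo pairs}\label{sec:pairs}

A \emph{weak Del Pezzo surface} is a nonsingular projective surface $X$ with $-K$
nef and big. Its degree is $d=K^2$. A \emph{Del Pezzo pair} $(X,D)$ consists of such
a surface and a divisor class $D=-qK$ with
$q\in\{1,\frac12,\frac13,\frac23\}$. The minimal families do not depend on $q$.
We use the following standard facts, see \cite{Be} and
\cite[Chapter 8, in particular Theorem 8.3.2]{Do}.

\begin{itemize}
\item[(S1)] $X$ is rational. So $h^1(\OO_X)=h^2(\OO_X)=0$, and numerical and linear
equivalence agree. Either $X=\PP^2$ and $d=9$, or $d\leq8$ and $X$ has a birational
morphism onto a Hirzebruch surface $\FF_n$. Contracting a $(-1)$-curve gives a weak
Del Pezzo surface of degree $d+1$.

\item[(S2)] (Hodge index theorem.) The intersection form has exactly one positive
direction. In particular $dG^2\leq(KG)^2$ for every class $G$, with equality only
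if $G$ is proportional to $K$.

\item[(S3)] If $d\leq2$, then $|-\frac2dK|$ defines a morphism $\varphi:X\to Z$,
where $Z=\PP^2$ for $d=2$ and $Z\subset\PP^3$ is a quadric cone for $d=1$. It is
the contraction of the $(-2)$-curves followed by a finite double cover. Away from
the vertex, this cover is branched along a reduced curve $B$. For $d=2$ it is a
quartic, and for $d=1$ it is a sextic, cut out by a cubic that misses the vertex.
The curve $B$ has ADE singularities, whose Dynkin type is that of the
$(-2)$-curves, and every such curve occurs.
\end{itemize}

\section{Types of families}\label{sec:types}

The six types of \cite{L1} are the following. In T2--T5 we have $D=-K$ and $DF=2$.
\begin{itemize}
\item[T0:] $d=8$, $D=-\frac12K$, and $F$ is a ruling of the quadric defined by $|D|$.
It is a fibration family with $F^2=0$ and $DF=1$.
\item[T1:] $X=\PP^2$ and the members of $F$ are lines.
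\item[T2:] $d\leq8$, $F^2=0$, and $F$ is a complete linear series, formed by the
fibres of a morphism $X\to\PP^1$.
\item[T3:] $d=2$, $F^2=2$, and $F$ is a non-fibration family, pulled back from the
tangent lines of a component of $B$ that is not a line.
\item[T4:] $d=1$, $F^2=2$, and $F$ is a non-fibration family, pulled back from a
T3 family along the contraction of a $(-1)$-curve.
\item[T5:] $d=1$, $F^2=4$, and $F$ is a non-fibration family, pulled back from
bitangent planes of $B$ that miss the vertex.
\end{itemize}
We allow $d=8$ in T2, as the statement of \cite[Theorem 10]{L1} requires. The two
contact points in T5 may lie on different components of $B$, as in
\cite[Example 6]{L1}.

\begin{proposition}\label{prp:etale}
\textbf{(general members of rational families)}

A rational family $F$ satisfies $-KF\geq2$. If $-KF=2$, then the following hold.
\begin{itemize}
\item[\textbf{a)}] The general member misses any given point.
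\item[\textbf{b)}] Any given reduced curve pulls back to a reduced divisor on the
normalization of the general member.
\item[\textbf{c)}] If $F^2>0$, then $F$ is not a fibration family.
\end{itemize}
\end{proposition}

\begin{proof}
Normalize the family and pass to a finite cover $T$ of an open subset of $I$. This
gives a dominant morphism $u:T\times\PP^1\to X$ that restricts on each fibre to the
normalization of a member. After shrinking $T$, the ramification divisor $\Delta$
of $u$ contains no fibre. Restricting $K_{T\times\PP^1}=u^*K+\Delta$ to the fibre
over $t$ gives
\[
-KF=2+\deg\Delta_t\geq2 .
\]
If equality holds, then $\Delta=0$ and $u$ is \'etale. So the preimage of a point is
finite, and a general fibre misses it. The preimage of a reduced curve is reduced,
and in characteristic zero a general fibre meets it transversally. This proves a)
and b). If the members are fibres of a rational map, then by a) general members miss
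its points of indeterminacy. Two of them are then disjoint, so $F^2=0$.
\end{proof}

\section{T2 families}

\begin{proposition}\label{prp:T2}
\textbf{(pencils)}

Let $X\neq\PP^2$. A rational family is minimal if and only if $-KF=2$. If $C$ is an
integral curve with $-KC=2$ and $C^2=0$, then $|C|$ is a T2 family. Such a curve
exists.
\end{proposition}

\begin{proof}
A general fibre of $X\to\FF_n\to\PP^1$ is such a curve. So the bound of
Proposition~\ref{prp:etale} is attained, which proves the first assertion.
For any such $C$, adjunction gives $C\cong\PP^1$, so $\OO_C(C)$ is trivial. Since
$h^1(\OO_X)=0$, the sequence $0\to\OO_X\to\OO_X(C)\to\OO_C\to0$ shows that $|C|$ is
a pencil without base points.
\end{proof}

\section{T3 and T5 families}

Let $d\leq2$. We call a hyperplane section $H$ of $Z$ \emph{simple} if it misses the
singular points of $Z$ and $B$, and meets $B$ with multiplicities $(2,1,1)$ for
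$d=2$, or $(2,2,1,1)$ for $d=1$. Then $H\cong\PP^1$, and the normalization of
$\varphi^*H$ is a double cover of $H$ with two branch points. So $\varphi^*H$ is an
integral rational curve of anticanonical degree two. The converse holds for curves
that move.

\begin{proposition}\label{prp:T35}
\textbf{(contact with the branching curve)}

Let $d\leq2$ and let $F$ be a minimal family of class $-\frac2dK$. Its general member
is $\varphi^*H$ with $H$ simple. Hence $F$ has type T3 if $d=2$, and type T5 if $d=1$.
\end{proposition}

\begin{proof}
The general member is $C=\varphi^*H$ for some hyperplane section $H$. It misses the
$(-2)$-curves, since they are orthogonal to $K$, and it misses any given finite set
by Proposition~\ref{prp:etale}a). So $H$ misses the singular points of $Z$ and $B$,
and $H\cong\PP^1$. As $C$ is reduced, $H\not\subset B$.

Suppose that $H$ meets $B$ with multiplicity $m$ at some point. Locally $C$ is given
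by $w^2=t^m$, where $t$ is a coordinate on $H$ and $w=0$ is the ramification curve
of $\varphi$. On the normalization of $C$, the function $w$ vanishes to order $m$ if
$m$ is odd, and to order $m/2$ if $m$ is even. So $m\leq2$ by
Proposition~\ref{prp:etale}b). The normalization is a rational double cover of $H$,
so exactly two points have $m=1$. Since $HB$ is $4$ or $6$, the section $H$ is simple.

For $d=2$, the component touched by $H$ is not a line, and its tangent lines form an
irreducible family, so they define $F$. In both cases $F$ is a non-fibration family
by Proposition~\ref{prp:etale}c).
\end{proof}

\section{T4 families}

\begin{proposition}\label{prp:T4}
\textbf{(contraction to degree two)}

If $d=1$, then a minimal family with $F^2=2$ has type T4.
\end{proposition}

\begin{proof}
Put $A=K+F$. Then $\chi(A)=1+\frac12AF=1$ and $h^2(A)=h^0(-F)=0$, so we may take $A$
effective. Since $A^2=-1$, some component $E$ of $A$ has $AE<0$, and hence $E^2<0$.
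As $F$ is nef, $KE=AE-FE<0$. So $E$ is a $(-1)$-curve, and $FE=AE+1\leq0$ gives $FE=0$.

Thus the general member misses $E$. Contracting $E$ exhibits $F$ as the pullback of a
family $F'$ with $-K'F'=F'^2=2$ on a surface of degree two. This is the equality case
of (S2), so $F'$ has class $-K'$. Now apply Proposition~\ref{prp:T35} to $F'$ and
Proposition~\ref{prp:etale}c) to $F$.
\end{proof}

\section{Classification of minimal families of Del Pezzo pairs}\label{sec:class}

\begin{theorem}\label{thm:type}
\textbf{(types of minimal families, Lubbes)}

Let $(X,D)$ be a Del Pezzo pair.
\begin{itemize}
\item[\textbf{a)}] If $D=-K$, then the minimal families are exactly the families of
the following types.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
$D^2$ & $1$ & $2$ & $3,\dots,8$ & $9$\\\hline
type & T2, T4, T5 & T2, T3 & T2 & T1\\\hline
\end{tabular}
\end{center}
\item[\textbf{b)}] If $D=-\frac13K$ or $D=-\frac23K$, then $X=\PP^2$ and the minimal
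families are those of type T1. If $D=-\frac12K$, then $|D|$ maps $X$ onto a quadric
and the minimal families are those of type T0.
\end{itemize}
Every type listed occurs on some pair of the given degree.
\end{theorem}

\begin{proof}
On $\PP^2$ the minimal families are clearly the families of lines. Let $X\neq\PP^2$.
By Proposition~\ref{prp:T2}, a rational family is minimal exactly when $-KF=2$, and
this holds for all types other than T1.

\claim{1} Assertion a) holds.

Let $F$ be minimal. Adjunction and (S2) give
\[
F^2=2p_a(F)\geq0,\qquad dF^2\leq4 .
\]
If $F^2=0$, then Proposition~\ref{prp:T2} applies. If $dF^2=4$, then $d\leq2$ and
$F=-\frac2dK$ by (S2), so Proposition~\ref{prp:T35} applies. Otherwise $d=1$ and
$F^2=2$, and Proposition~\ref{prp:T4} applies.

\claim{2} Assertion b) holds.

Let $q\neq1$. A $(-1)$-curve would have the nonintegral degree $q$, so there is none.
As $-K$ is nef, $X$ is $\FF_0$ or $\FF_2$. A fibre has degree $2q$, so $q=\frac12$, and
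$|D|$ maps $X$ onto a smooth quadric or a quadric cone. By Claim~1 the minimal families
are pencils with $F^2=0$ and $DF=1$, that is, rulings. On $\PP^2$ a line has degree
$3q$, which excludes $q=\frac12$.

\claim{3} All types occur.

For T0, T1 and T2 we have seen this. A general tangent line of a smooth quartic is
simple, which gives T3. Blowing up a general point then gives T4. For T5, write the
cone as $\PP(1,1,2)$ with coordinates $(s:t:x)$, and let $B$ be
$x(x-4st)(x+4st)=0$, which has two $D_4$ points. The sections
$x=(\lambda s+t/\lambda)^2$ are simple, because on them
$x-4st=(\lambda s-t/\lambda)^2$, while $x+4st$ has distinct roots.
\end{proof}

\section{Applications: the number of minimal families}

In this section $D=-K$ and $X\neq\PP^2$. The first theorem contains the counting rules
of \cite{L1}.

\begin{theorem}\label{thm:count}
\textbf{(numbers of T2, T3 and T4 families)}
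\begin{itemize}
\item[\textbf{a)}] The T2 families correspond bijectively to the classes $f$ with
$f^2=0$, $-Kf=2$ and $fR\geq0$ for all $(-2)$-curves $R$.
\item[\textbf{b)}] For $d=2$, the T3 families correspond bijectively to the components
of $B$ that are not lines. The index curve is birational to the component.
\item[\textbf{c)}] For $d=1$, the T4 families correspond bijectively to the pairs
$(E,F')$, where $E$ is a $(-1)$-curve and $F'$ is a T3 family on the contraction of
$E$. The index curve is that of $F'$.
\end{itemize}
\end{theorem}

\begin{proof}
a) The class of a T2 family is nef, so it satisfies the conditions. Conversely, given
$f$, Riemann--Roch yields $h^0(f)\geq2$. If $f$ is not nef, then $fE=-k<0$ for a
$(-1)$-curve $E$. Applying (S2) to $f-E$ gives $d(2k-1)\leq1$. So equality holds and
$f-E=-K$, whence $fE=0$, a contradiction. Thus $f$ is nef.

A moving component $G$ of a member of $|f|$ now has $G^2\geq0$ and $fG=0$. By (S2),
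$G=cf$ with $0<c\leq1$. Adjunction gives $2p_a(G)-2=-2c$, so $c=1$ and
Proposition~\ref{prp:T2} applies.

b) By biduality, a component that is not a line is birational to its dual curve and is
determined by it, and its general tangent line is simple.

c) The general member of $F'$ misses the image of $E$ by
Proposition~\ref{prp:etale}a). So $F'$ pulls back to a T4 family. Its class $-K+E$
determines $E$.
\end{proof}

Now let $d=1$. In the coordinates $(s:t:x)$ the equation of $B$ is a monic cubic in $x$.
So $B$ is irreducible, or a conic together with an irreducible quartic of arithmetic
genus one, or three conics. Let $N$ be the number of T5 families, and let $N_0$ be the
number of those with a rational index curve.

\begin{theorem}\label{thm:T5}
\textbf{(number of T5 families)}
\begin{itemize}
\item[\textbf{a)}] Let $B$ be irreducible. Put
\[
\nu=12-\sum_{A_n}(n+1)-\sum_{D_n,\,E_n}(n+2),
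\]
where the sums run over its singular points. Then $\min(1,\nu)\leq N\leq\nu$. Moreover
$N_0=0$ if $B$ has geometric genus at least $3$, and $N_0\leq1$ if it has geometric
genus $2$.
\item[\textbf{b)}] Let $B$ be a conic and a quartic. Then $(N,N_0)$ is $(4,3)$, $(2,2)$
or $(1,1)$ according as the quartic is smooth, nodal or cuspidal.
\item[\textbf{c)}] Let $B$ be three conics. Then $N=N_0$ is the number of pairs of
conics that meet transversally.
\end{itemize}
\end{theorem}

\begin{proof}
Call a plane \emph{good} if it misses the vertex and the singular points of $B$, and
touches $B$ at two distinct points. As in \cite{L2}, we count such planes through the
ramification of a projection.

\claim{1} An irreducible curve of good planes defines a T5 family. Its general plane is
simple, and both contact points move.

A good plane has at most two points of odd contact, so the components of its pullback
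are rational. If the pullback splits, then they have anticanonical degree one. By
Proposition~\ref{prp:etale} this does not happen for the general plane. So we have a
minimal family, and Propositions~\ref{prp:T35} and \ref{prp:etale}a) apply.

\claim{2} Let $B_1$ be a component of degree $2k\geq4$ and geometric genus $g$. Let
$\kappa=\sum(e-1)$, where $e$ runs over the multiplicities of its branches. For general
$p\in B_1$, exactly $2g+3k-5-\kappa$ good planes touch $B_1$ at $p$ and at a second point.
If $k=2$, then exactly one good plane touches $B_1$ at $p$ and also touches the conic.

The tangent line $\ell$ at $p$ is not a ruling, so it meets the cone only at $p$.
Projection from $\ell$ therefore has degree $2k-2$ on the normalization of $B_1$, and
degree $2$ on the conic. By Hurwitz there are $2g+4k-6$ and $2$ ramification points
respectively, counted with multiplicity. The point $p$ is not one of them, because $B_1$
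is not planar and so the osculating plane at $p$ has contact $3$. We discard the planes
through $\ell$ that contain the vertex or a singular point.

The plane through the vertex cuts the cone in twice the ruling through $p$, and this
ruling is transverse to $B$. It accounts for $k-1$ ramification points on $B_1$ and one on
the conic.

Let $z$ be a singular point of $B$. Projection from $z$ is birational on the cone, so it
maps $B$ birationally onto a reduced plane curve. The plane through $\ell$ and $z$ becomes
a general tangent line of the image of $B_1$, which is not a line. Such a tangent line
misses any given finite set and has no other tangency with the image of $B$. So the plane
contains the tangent line of no branch at $z$, and it is transverse to $B$ away from $p$
and $z$. Hence the planes through singular points account for $\kappa$ ramification points
on $B_1$ and none on the conic.

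The remaining ramification points lie on good planes. These move with $p$, so they are
simple by Claim~1, and each accounts for exactly one ramification point.

\claim{3} Assertion a) holds.

Let $\delta$, $\mu$, $m$ and $r$ denote the delta invariant, Milnor number, multiplicity
and number of branches of a singular point. Then $g=4-\sum\delta$, $\kappa=\sum(m-r)$ and
$2\delta=\mu+r-1$. So the number in Claim~2 is $12-\sum(\mu+m-1)=\nu$. Each of these $\nu$
planes lies in a T5 family, and each T5 family contains one of them. This gives the bounds
on $N$.

If the index curve is rational, then the pairs of contact points form a linear pencil of
degree two on the normalization of $B$, and this pencil determines the family. In genus
two there is only one such pencil. In higher genus there is none, since the rulings cut a
base point free pencil of degree three.

\claim{4} Assertion b) holds.

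By Claim~2 there is exactly one family touching both components, and its index curve is
birational to the quartic. The other families touch the quartic twice. Together they have
$2g+1-\kappa$ planes at a general point $p$, that is, $3$, $1$ or $0$ in the three cases.
In the nodal case this is one family, whose index curve is dominated by the rational
quartic. In the smooth case the contact divisor $p+p'$ is half of a hyperplane section,
so it lies in one of four linear pencils. The three planes at $p$ have distinct points
$p'$. So they lie in three different pencils, and each of these is a family with a
rational index curve.

\claim{5} Assertion c) holds.

A plane $x=h(s,t)$ touches the conics $x=h_1$ and $x=h_2$ at distinct points exactly when
$h-h_1=l_1^2$ and $h-h_2=l_2^2$ with independent linear forms $l_1,l_2$. Then
$h_2-h_1=(l_1-l_2)(l_1+l_2)$. So a solution exists exactly when $h_2-h_1=ab$ with
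independent linear forms $a,b$, which means that the conics are transverse. In that case
the solutions form the single rational family $h=h_1+\frac14(\lambda a+b/\lambda)^2$. It
has no base point, so its general plane is good.
\end{proof}

\begin{example}\label{exm:E8}
\textbf{(type $E_8$)}

Here $\nu=2$, but $N=1$. Indeed, in Weierstrass form $B$ is $t=x^3+\varepsilon x$ in the
chart $s=1$. Suppose that $x=h(t)$, with $h$ quadratic, touches $B$ at $x=\alpha$ and
$x=\beta$. A chord of a parabola has the mean of the slopes at its ends, so
\[
\frac{2}{\alpha^2+\alpha\beta+\beta^2+\varepsilon}
=\frac1{3\alpha^2+\varepsilon}+\frac1{3\beta^2+\varepsilon}.
\]
After cancelling $(\alpha-\beta)^2$ this reads
$3(\alpha+\beta)^2+3\alpha\beta=\varepsilon$, which is an irreducible curve of unordered
pairs.
\end{example}

\begin{example}\label{exm:E7}
\textbf{(type $E_7+A_1$)}

Let $B$ be $x(x^2+s^3t)=0$. Theorem~\ref{thm:T5}b) gives $N=1$, whereas row 175 of the
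table in \cite{L1} gives $4$. Here is a direct check in the chart $t=1$. A good plane is
$x=h(s)$ with $h$ quadratic and $h(0)\neq0$. If it touches the quartic twice, then
$h^2+s^3=v^2$, so $(v-h)(v+h)=s^3$. This is impossible, since both factors have degree at
most two and they do not both vanish at $0$. So the plane touches the conic, $h=l^2$, and
$w=l(s)$ is a tangent line of the irreducible curve $w^4+s^3=0$. These planes form one
family.
\end{example}

\section{Tables}

For irreducible $B$, Theorem~\ref{thm:T5}a) and Example~\ref{exm:E8} give the entries in
the columns T5 and T5R of \cite[Table 18]{L1}. For type $E_7$ the upper bound improves
from $4$ to $3$.

For reducible $B$, the Dynkin type is read off from the way the components meet. Two
smooth branches with contact $j$ give $A_{2j-1}$. A smooth branch through a node gives
$D_4$, $D_6$ or $D_8$, and through a cusp it gives $D_5$ or $E_7$. This sorts the types
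listed in \cite{L1} as follows.

\begin{tab}\label{tab:T5}
\textbf{(T5 families for a reducible branching curve)}
\begin{center}
{\small
\begin{tabular}{|l|p{6.2cm}||c|c||c|}\hline
$B$ & Dynkin types & $N$ & $N_0$ & $N$ in \cite{L1}\\\hline\hline
conic, smooth quartic & $4A_1$, $A_3+2A_1$, $2A_3$, $A_5+A_1$, $A_7$ & 4 & 3 & 4\\\hline
conic, nodal quartic & $5A_1$, $A_3+3A_1$, $2A_3+A_1$, $A_5+2A_1$, $A_7+A_1$,
 $D_4+2A_1$, $D_4+A_3$, $D_6+A_1$, $D_8$ & 2 & 2 & 4\\\hline
conic, cuspidal quartic & $A_2+4A_1$, $A_3+A_2+2A_1$, $A_5+A_2+A_1$, $D_5+2A_1$,
 $D_5+A_3$, $E_7+A_1$ & 1 & 1 & 4\\\hline
conics, no tangent pair & $6A_1$, $D_4+3A_1$, $2D_4$ & 3 & 3 & 3\\\hline
conics, one tangent pair & $A_3+4A_1$, $D_6+2A_1$ & 2 & 2 & 3\\\hline
conics, two tangent pairs & $2A_3+2A_1$ & 1 & 1 & 3\\\hline
\end{tabular}}
\end{center}
The types in the first line also occur with irreducible $B$. All the others have
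$\sum\delta\geq5$, which forces $B$ to be reducible. The corrections are the 18 types in
the second, third, fifth and sixth lines.
\end{tab}

\begin{thebibliography}{9}

\bibitem{Be} A. Beauville, \emph{Complex algebraic surfaces}, 2nd edition, Cambridge
University Press, 1996.

\bibitem{BLRT} R. Beheshti, B. Lehmann, E. Riedl and S. Tanimoto, \emph{Rational curves on
del Pezzo surfaces in positive characteristic}, arXiv:2110.00596.

\bibitem{Do} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge
University Press, 2012.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{L1} N. Lubbes, \emph{Minimal families of curves on surfaces}, arXiv:1302.6687.
Statement numbers and table entries refer to the arXiv text.

\bibitem{L2} N. Lubbes, \emph{Families of bitangent planes of space curves and minimal
non-fibration families}, arXiv:1302.6684.

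\bibitem{L3} N. Lubbes, \emph{Minimal degree rational curves on real surfaces},
arXiv:1806.04911.

\bibitem{LS} N. Lubbes and J. Schicho, \emph{Lattice polygons and families of curves on
rational surfaces}, J. Algebraic Combin. 34 (2011), 213--236.

\end{thebibliography}

\end{document}
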